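\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of the regularity bound for scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Niu and Park showed that a smooth scroll $X\subseteq\P^r$ of degree $d$ and
codimension $e$ over a curve of genus $g$ satisfies
$\reg(X)\le d-e+1+g(e-1)$. We give a short, self-contained proof, valid in
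every characteristic. The argument also removes the genus term, and so yields
the Eisenbud--Goto bound $\reg(X)\le d-e+1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The ground field $k$ is algebraically closed, of any characteristic.
The \emph{Castelnuovo--Mumford regularity} $\reg(X)$ of a projective variety
$X\subseteq\P^r$ is the least $m$ such that $H^i(\P^r,\sI_X(m-i))=0$ for every
$i>0$. For non-degenerate $X$ of degree $d$ and codimension $e$, Eisenbud and
Goto \cite{EG} predicted that $\reg(X)\le d-e+1$. This is true for curves
\cite{GLP} and for smooth complex surfaces \cite{L}, but fails for some
singular varieties \cite{MP}.

Bertin \cite{B} stated the Eisenbud--Goto bound for smooth scrolls over a curve
of any genus $g$. Niu and Park \cite{NP} found that her argument covers only
$g=0$, a case also treated in \cite{KP}, and they established instead
\begin{equation}\label{eq:NP}
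\reg(X)\le d-e+1+g(e-1).
\end{equation}
Over the complex numbers, Rathmann \cite{R} later deduced \eqref{eq:NP}, and
variants with a smaller coefficient of $g$, from a bound for all projective
manifolds. His proof uses Kodaira vanishing, the Beilinson spectral sequence,
and the regularity of exterior powers in characteristic zero.

Our aim is a simpler proof of \eqref{eq:NP} in its original generality. Let $E$
be a vector bundle of rank $n$ and degree $d$ on a smooth irreducible
projective curve $C$. Suppose that a subspace
$V\subseteq H^0(\P(E),\sO_{\P(E)}(1))$ embeds $X=\P(E)$ in $\P^r=\P(V)$. We
then call $X$ a \emph{scroll over $C$}. It has degree $d$ and codimension
$e=r-n$.

\begin{theorem}\label{main}
Every scroll $X\subseteq\P^r$ of degree $d$ and codimension $e$ over a smooth
projective curve of genus $g\ge0$ satisfies
$$\reg(X)\le d-e+1.$$
In particular, \eqref{eq:NP} holds.
\end{theorem}

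The last assertion follows because $g(e-1)\ge0$: if $e=0$, then $X=\P^r$ and so
$g=0$. The bound is attained by the rational scrolls with a $(d-e+1)$-secant
line constructed in \cite{L} and \cite{B}. We know of no earlier complete proof
of it for arbitrary $g$ and $n$.

As in \cite{GLP}, \cite{B} and \cite{NP}, we start from a general line bundle
$A$ of degree $d-e+g$ on $C$, whose pullback to $X$ is presented by a matrix of
linear forms on $\P^r$. Those papers go on to use an Eagon--Northcott complex
on $\P^r$. The complex of this matrix is exact only off $X$, which is harmless
for a curve but is the source of the difficulty when $n\ge2$. We instead read
the matrix as a matrix of linear forms on $\P(H^0(A))=\P^{d-e}$. There it drops
rank only along a copy of $C$, whatever $n$ is, and its cokernel agrees with
$E$ outside a finite set. A Koszul complex then controls the symmetric powers
of $E$. The number $d-e$ enters the bound as the dimension of this projective
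space.

The choice of $A$, the linear presentation, and the chase through a complex
that is exact off a curve all come from \cite{GLP}; the first two were carried
over to scrolls in \cite{B}. Exchanging the two sets of variables in a linear
matrix is a familiar device in elimination theory, see for instance
\cite[Section 10]{EHU}. What we add is its use for this problem, together with
the dimension count that identifies the new cokernel.

Section \ref{prelim} proves two elementary lemmas, and Section \ref{proof}
derives the theorem from them. No result of the papers cited above is assumed.

\section{Preliminaries}\label{prelim}

\noindent Projective spaces and bundles parametrize one-dimensional quotients,
and a \emph{subbundle} is a subsheaf with locally free quotient. On the curve
$C$ we use three standard facts: $H^1$ is right exact; a general line bundle of
degree at least $g-1$ has no $H^1$; and
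$\chi(N\otimes B)=\deg N+\chi(B)\rank N$ for a vector bundle $N$ and a line
bundle $B$.

The first lemma is essentially \cite[Lemma 1.7]{GLP}.

\begin{lemma}\label{vanishing}
Let $N$ be a subbundle of a trivial bundle $V\otimes\sO_C$ with $H^0(N)=0$, and
put $q=1-\deg N-\rank N$. Then $q\ge1$. Moreover, if $j\ge1$ and $B$ is a
general line bundle of degree at least $g+q+j-2$, then
$H^1(\wedge^jN\otimes B)=0$.
\end{lemma}

\begin{proof}
We may assume $N\neq0$. Let $N_0\subseteq V$ be the fiber of $N$ at a point
$p$. If $N$ were contained in $N_0\otimes\sO_C$, these two subbundles of equal
rank would coincide, contrary to $H^0(N)=0$. So some functional on $V/N_0$
induces a nonzero map $N\to\sO_C$. This map vanishes at $p$, so its image is a
line bundle of negative degree. Its kernel is again a subbundle without
sections. By induction, $N$ has a filtration whose quotients are line bundles
$L_i$ of degree at most $-1$. In particular $q\ge1$.

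Now $\wedge^jN$ is filtered by the products
$L_{i_1}\otimes\cdots\otimes L_{i_j}$ with $i_1<\cdots<i_j$. Each has degree at
least $\deg N+(\rank N-j)=1-q-j$. After tensoring with $B$, each is a general
line bundle of degree at least $g-1$, and so has no $H^1$.
\end{proof}

The second lemma applies the chase of \cite[Lemma 1.6]{GLP} to a Koszul
complex. Related bounds for symmetric powers of graded modules appear in
\cite{CFN}.

\begin{lemma}\label{koszul}
Let $V$ and $W$ be finite-dimensional vector spaces, let $q\ge1$, and let
$$W\otimes\sO_{\P^q}(-1)\lra V\otimes\sO_{\P^q}\lra\sF\lra0$$
be an exact sequence in which $\sF$ has support of dimension at most one. Then
$\Sym^qV\to H^0(\Sym^q\sF)$ is surjective, and $H^1(\Sym^{q-1}\sF)=0$.
\end{lemma}

\begin{proof}
For $m\ge0$, consider the degree $m$ part of the Koszul complex of the first
map,
$$0\lra K_m\lra\cdots\lra K_1\lra K_0,\qquad
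K_j=\wedge^jW\otimes\Sym^{m-j}V\otimes\sO_{\P^q}(-j).$$
Write $B_j\subseteq Z_j\subseteq K_j$ for its boundaries and cycles. We have
$K_0=\Sym^mV\otimes\sO_{\P^q}$ and $K_0/B_0=\Sym^m\sF$. So the two assertions
follow from the cases $(i,m)=(1,q)$ and $(2,q-1)$ of the claim
$$H^i(B_0)=0\quad\text{whenever } i\ge1 \text{ and } i+m>q.$$

To prove the claim we may assume $m\ge1$, as $B_0=0$ otherwise. Off the support
of $\sF$, the first map is a locally split surjection. There the complex is
locally the degree $m$ part of the Koszul complex on all the variables of a
polynomial ring together with some zeros, so it is exact at $K_j$ for $j<m$.
Hence $Z_j/B_j$ has support of dimension at most one for $j<m$, which gives
$$h^{i+j}(Z_j)\le h^{i+j}(B_j)\qquad\text{for } 0<j<m.$$
Next, $H^{i+j}(\sO_{\P^q}(-j-1))=0$ for $j\ge0$. So the sequence
$0\to Z_{j+1}\to K_{j+1}\to B_j\to0$ gives
$$h^{i+j}(B_j)\le h^{i+j+1}(Z_{j+1})\qquad\text{for } 0\le j<m.$$
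Alternating these inequalities, we get $h^i(B_0)\le h^{i+m}(Z_m)$. The right
side is zero because $i+m>\dim\P^q$.
\end{proof}

\section{Proof of the main result}\label{proof}

\noindent Let $t\colon X=\P(E)\to C$ be the projection, and set $q=d-e$ and
$S=\Sym^\bullet V$. We regard $V$ as a space of sections generating $E$. Fix a
point $p\in C$, and let $V'\subseteq V$ consist of the sections vanishing at
$p$, so that $\dim V'=e+1$. The linear forms in $V'$ generate the ideal of the
linear space $t^{-1}(p)$ in $\P^r$, hence also its ideal in $X$. Thus $V'$
generates $\sO_X(1)\otimes t^*\sO_C(-p)$, or equivalently, $V'$ generates
$E(-p)$. Define vector bundles $M$ and $M'$ by the exact sequences
\begin{equation}\label{eq:kernels}
0\to M\to V\otimes\sO_C\to E\to0,\qquad
0\to M'\to V'\otimes\sO_C\to E(-p)\to0.
\end{equation}
Neither has a nonzero section. The bundle $M$ has rank $e+1$ and degree $-d$,
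and $M'$ has rank $e+1-n$ and degree $n-d$.

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{vanishing} applies to both $M$ and $M'$ with the same value $q=d-e$.
Therefore $q\ge1$, and a general line bundle $A$ of degree $g+q$ on $C$
satisfies
\begin{equation}\label{eq:A}
H^1(A)=H^1(M\otimes A)=H^1(\wedge^2M\otimes A)=H^1(M'\otimes A(-p))=0.
\end{equation}
Put
$$U=H^0(A),\qquad
W=H^0(M\otimes A)=\ker\bigl(V\otimes U\to H^0(E\otimes A)\bigr).$$
Then $\P(U)=\P^q$, and $W$ is a space of bilinear forms on $\P^r\times\P^q$.
Let $\sF$ be the sheaf on $\P^q$ presented by these forms:
$$W\otimes\sO_{\P^q}(-1)\lra V\otimes\sO_{\P^q}\lra\sF\lra0.$$

\medskip
\noindent\emph{Step 1. The line bundle $A$ embeds $C$ in $\P^q$, and $\sF$ is
supported on $C$.}
The first sequence in \eqref{eq:kernels} splits locally, so the Koszul complex
$$\wedge^2M\otimes S(-2)\lra M\otimes S(-1)\lra\sO_C\otimes S
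\lra\Sym^\bullet E\lra0$$
is exact. Tensor it with $A$. By \eqref{eq:A}, the images of the first two maps
then have no $H^1$. Taking sections therefore gives an exact sequence
$$W\otimes S(-1)\lra U\otimes S\lra
\bigoplus_{m\ge0}H^0(X,t^*A\otimes\sO_X(m))\lra0.$$
Hence $t^*A$ is the cokernel of $W\otimes\sO_{\P^r}(-1)\to U\otimes\sO_{\P^r}$.
In particular $U$ generates $A$, and defines a morphism
$\varphi\colon C\to\P^q$, which is finite since $\deg A>0$. Moreover, the zero
scheme of $W$ in $\P^r\times\P^q$ is $\P(t^*A)\simeq X$, the graph of
$\varphi\circ t$.

The fiber of this zero scheme over a point $u\in\P^q$ is cut out by linear
forms: it is the linear space $\P(\sF\otimes k(u))\subseteq\P^r$. So we have an
equality of schemes
$$t^{-1}(\varphi^{-1}(u))=\P(\sF\otimes k(u)).$$
It shows that $\sF$ is supported on $\varphi(C)$. It also shows that every
nonempty fiber of $\varphi$ is reduced and connected, hence a single reduced
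point. Thus the finite morphism $\varphi$ is a closed embedding. From now on we
view $E$ as a sheaf on $\P^q$.

\medskip
\noindent\emph{Step 2. There is a surjection $\sF\to E$ that is an isomorphism
outside a finite set.}
By the definition of $W$, the surjection $V\otimes\sO_{\P^q}\to E$ factors
through $\sF$. The kernel of $\sF\to E$ is supported on the irreducible curve
$C$, so it suffices to show that this kernel is zero at $p$.

Let $(R,\fm)$ be the local ring of $\P^q$ at $p$, and let $K$ be the kernel of
$V\otimes R\to E_p$. We must show that $W$ generates $K$. The ideal
$I\subseteq R$ of the smooth curve $C$ has $q-1$ generators, and
$E_p\simeq(R/I)^n$. The map $V\otimes R\to(R/I)^n$ lifts to a split surjection
onto $R^n$, so $K\simeq R^{e+1}\oplus I^{\oplus n}$. Therefore
\begin{equation}\label{eq:gens}
\dim K/\fm K\le e+1+n(q-1).
\end{equation}

Choose a basis $u_0,\dots,u_q$ of $U$ such that $u_1,\dots,u_q$ vanish at $p$.
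The functions $y_i=u_i/u_0$ for $i\ge1$ form a basis of $\fm/\fm^2$. An element
$w=\sum v_i\otimes u_i$ of $W$ has germ $v_0+v_1y_1+\cdots+v_qy_q\in K$. Every
element of $K$ has its value at $p$ in $V'$, so
$$\fm K\subseteq V'\otimes\fm+V\otimes\fm^2.$$
If the germ of $w$ lies in $\fm K$, it follows that $v_0=0$ and
$v_1,\dots,v_q\in V'$, that is, $w\in V'\otimes H^0(A(-p))$. Since $w$ maps to
zero in $H^0(E\otimes A)$, the second sequence in \eqref{eq:kernels} then gives
$w\in H^0(M'\otimes A(-p))$. By \eqref{eq:A} and Riemann--Roch, the image of
$W$ in $K/\fm K$ thus has dimension at least
\begin{align*}
h^0(M\otimes A)-h^0(M'\otimes A(-p))
&=\bigl((e+1)(q+1)-d\bigr)-\bigl((e+1-n)q+n-d\bigr)\\
&=e+1+n(q-1).
\end{align*}
By \eqref{eq:gens} and Nakayama's lemma, $W$ generates $K$.

\medskip
\noindent\emph{Step 3. The scroll $X$ is $(q+1)$-regular.}
By Step 2, for $m\ge1$ the map $\Sym^m\sF\to\Sym^mE$ is surjective and its
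kernel has finite support. So it is surjective on $H^0$ and on $H^1$. Applying
Lemma \ref{koszul} to $\sF$, we find that
$$\Sym^qV\lra H^0(C,\Sym^qE)=H^0(X,\sO_X(q))$$
is surjective, which means $H^1(\sI_X(q))=0$. We also find that
$$H^1(X,\sO_X(q-1))=H^1(C,\Sym^{q-1}E)=0.$$
(For $q=1$ this vanishing holds because $C\simeq\P^1$ by Step 1.)

For $2\le i\le n$ we have $q-i>-n$, so $\sO_X(q-i)$ has no higher direct images
under $t$, and $H^i(X,\sO_X(q-i))=H^i(C,t_*\sO_X(q-i))=0$. Hence
$H^i(X,\sO_X(q-i))=0$ for all $i\ge1$. Since $H^{i+1}(\sO_{\P^r}(q-i))=0$, this
gives $H^{i+1}(\sI_X(q-i))=0$ for all $i\ge1$. We conclude that
$\reg(X)\le q+1=d-e+1$.
\end{proof}

\begin{remark}
The proofs in \cite{B} and \cite{NP} pass from $t^*A$ to $\sO_X$ by choosing a
section of $A$. The quotient $t^*A/\sO_X$ is generated by $d-e$ sections but is
supported on $d-e+g$ fibers. To deal with this discrepancy, Niu and Park
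compare two resolutions of the quotient, extract an auxiliary vector bundle on
$\P^r$, and bound the regularity of the terms of an associated
Eagon--Northcott complex. This is where $g(e-1)$ arises. They finish by
induction on hyperplane sections, starting from the theorem of \cite{GLP}. None
of these steps occurs above. In particular, the bound of \cite{GLP} for smooth
curves is not an input: it is the case $n=1$ of the proof.
\end{remark}

\begin{remark}
We used that $\P(E)\to\P^r$ is an embedding to see that $V'$ generates $E(-p)$,
and to identify the zero scheme of $W$ with $\P(E)$. The argument makes no
claim about singular images of projective bundles.
\end{remark}

\begin{thebibliography}{EHU}

\bibitem[B]{B} M.-A. Bertin, \emph{On the regularity of varieties having an
extremal secant line}, J. Reine Angew. Math. \textbf{545} (2002), 167--181.

\bibitem[CFN]{CFN} M. Chardin, A. L. Fall and U. Nagel, \emph{Bounds for the
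Castelnuovo--Mumford regularity of modules}, Math. Z. \textbf{258} (2008),
69--80.

\bibitem[EG]{EG} D. Eisenbud and S. Goto, \emph{Linear free resolutions and
minimal multiplicity}, J. Algebra \textbf{88} (1984), 89--133.

\bibitem[EHU]{EHU} D. Eisenbud, C. Huneke and B. Ulrich, \emph{The regularity
of Tor and graded Betti numbers}, Amer. J. Math. \textbf{128} (2006), 573--605.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, \emph{On a theorem
of Castelnuovo, and the equations defining space curves}, Invent. Math.
\textbf{72} (1983), 491--506.

\bibitem[KP]{KP} S. Kwak and E. Park, \emph{Some effects of property $N_p$ on
the higher normality and defining equations of nonlinearly normal varieties},
J. Reine Angew. Math. \textbf{582} (2005), 87--105.

\bibitem[L]{L} R. Lazarsfeld, \emph{A sharp Castelnuovo bound for smooth
surfaces}, Duke Math. J. \textbf{55} (1987), 423--429.

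\bibitem[MP]{MP} J. McCullough and I. Peeva, \emph{Counterexamples to the
Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. \textbf{31} (2018),
473--496.

\bibitem[NP]{NP} W. Niu and J. Park, \emph{A Castelnuovo--Mumford regularity
bound for scrolls}, J. Algebra \textbf{488} (2017), 388--402;
arXiv:1603.02382.

\bibitem[R]{R} J. Rathmann, \emph{A remark on Lazarsfeld's approach to
Castelnuovo--Mumford regularity}, preprint (2020), arXiv:2003.05035.

\end{thebibliography}

\end{document}
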